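\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Kingman's coalescent with arbitrary binary fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a partition of a finite set of genes in which any two blocks merge at rate one, and blocks are split in two along random subsets whose law is arbitrary. This process describes the ancestors of a genome under a general mechanism of recombination or introgression. We prove that, for every mechanism, the stationary number of blocks is of the order of the solution $U$ of an explicit quadratic recursion, with absolute constants. For instance, its mean always lies between $2U/5$ and $U$. We also give a general criterion for the law of large numbers, and one for the size of a typical block to be a sum indexed by a critical binary branching process. For exchangeable binary fragmentations with regularly varying rates, this proves the law of small blocks predicted by Foutel-Rodier, Lambert and Schertzer, and shows that the rescaled number of blocks can have a random limit. When genes are transferred in contiguous tracts, a genome of $n$ genes has of order $\sqrt n$ ancestors if and only if the tract length has a finite moment of order $1/2$. The estimate on the number of blocks extends to a class of $\Lambda$-coalescents.
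\end{abstract}

\section{Introduction}

\subsection{Motivation}

The genes of a genome do not all come from the same ancestor. Backwards in time, a recombination or an introgression event sends some of the genes of a lineage to a second lineage, and two lineages pool their genes when they reach a common ancestor. These two effects settle into an equilibrium. The basic questions about this equilibrium are how many ancestors it involves, and how many genes each of them carries.

These questions have been studied one mechanism at a time. For the coalescent with crossover of \citet{hudson}, the number of ancestors was investigated by simulation in \citet{wh}. \citet{djm} observed that it is hard to compute, even though correlations between a few genes are easy, and they estimated it by series expansions, simulations and mean-field theory. \citet{lms} described the material carried by the ancestor of one given locus.

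Our starting point is the work of \citet{fls} on Kingman's coalescent with erosion, a model of introgression in which each of $n$ genes is transferred alone at rate $d$. They proved that there are about $\sqrt{2dn}$ ancestors. They also proved that the number of genes in a uniformly chosen ancestor converges to the total progeny $J$ of a critical binary branching process, whose generating function is
\[
    \E[z^J] = 1-\sqrt{1-z}.
\]
Their proof uses a coupling with a coalescent with immigration, which is possible because erosion creates blocks at an almost constant rate. They conjectured that a similar description holds for a wide class of binary fragmentations, the immigrants being then the pieces broken off the large blocks.

For a general mechanism, the rate at which blocks are created depends on the whole partition, and the stationary law is unknown. We show that the number of ancestors can nevertheless be determined up to an absolute constant, with no assumption of symmetry, geometry or regularity.

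\subsection{Kingman's coalescent with binary fragmentation}

Let $E$ be a finite nonempty set of genes, and let $\nu$ be a finite measure on the nonempty proper subsets of $E$. We call $\nu$ the \emph{mechanism}. We consider the Markov chain on the partitions of $E$ with the following transitions.
\begin{itemize}
    \item Any two blocks merge at rate $1$.
    \item For each block $B$ and each $\tau\subset E$, at rate $\nu(\{\tau\})$ the block $B$ is replaced by $B\cap\tau$ and $B\setminus\tau$. Nothing happens if one of these two sets is empty.
\end{itemize}
The partition with one block can be reached from every state, so there is a unique stationary law. Let $\Pi$ have this law. For $A\subset E$, let $M(A)$ be the number of blocks of $\Pi$ that meet $A$. The restriction of the chain to $A$ is a chain of the same type, whose mechanism is the image of $\nu$ under $\tau\mapsto\tau\cap A$, with the mass at $\emptyset$ and $A$ removed.

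On $E=[n]=\{1,\dots,n\}$, erosion corresponds to $\nu=d\sum_i\delta_{\{i\}}$. Crossover corresponds to $\nu=r\sum_{i<n}\delta_{[i]}$, and gives the partitioning process of \citet{epb} in its diffusion limit. Gene conversion, multiple crossovers, and mixtures of these are further examples.

If $\nu$ is invariant under permutations and consistent in $n$, we obtain an exchangeable fragmentation-coalescence process. \citet{ber} introduced these processes, and showed that their stationary law has infinitely many blocks when blocks split at an infinite rate. The case of a finite rate was studied by \citet{kprs} and \citet{foucart}, and \citet{bertoin} found a family of reversible examples with an explicit stationary law.

For a function $f$ on the subsets of $E$ with $f(\emptyset)=0$, set
\begin{equation}\label{eq:L}
    \cL f(A)=\int\big[f(A\cap\tau)+f(A\setminus\tau)-f(A)\big]\,\nu(\diff\tau)
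    =\sum_{\emptyset\ne A'\subsetneq A}k(A,A')f(A')-\varphi(A)f(A).
\end{equation}
Here $k(A,A')$ is the rate at which $A$ is split into $A'$ and $A\setminus A'$, and $\varphi(A)=\frac12\sum_{A'}k(A,A')$ is the total rate at which it is split.

\begin{definition}
The \emph{mean-field number of blocks} is the function $U$ such that $U(\emptyset)=0$ and, for every nonempty $A\subset E$,
\begin{equation}\label{eq:U}
    U(A)\ge1,\qquad \cL U(A)=\frac{U(A)(U(A)-1)}{2}.
\end{equation}
\end{definition}

Once $U$ is known on the proper subsets of $A$, equation \eqref{eq:U} is a quadratic equation for $U(A)$ with exactly one root in $[1,\infty)$. Thus $U$ is well defined. For erosion and for crossover, $U_n=U([n])$ solves respectively
\[
    \frac{U_n(U_n-1)}2=dn\,(1+U_{n-1}-U_n),\qquad
    \frac{U_n(U_n-1)}2=r\Big(2\sum_{j<n}U_j-(n-1)U_n\Big).
\]

\subsection{Main results}

Our first three results hold for every $E$ and every $\nu$. In their statements we write $M=M(E)$ and $U=U(E)$. We then apply them to two families of mechanisms, both of which contain erosion.

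\paragraph{Number of blocks.}
The mean-field equation always gives the right order of magnitude.

\begin{theorem}\label{thm:order}
For every mechanism and every $p\ge1$,
\[
    \E[M^p]^{1/p}\le p\,U,\qquad \E\Big[\frac1M\Big]\le\frac{5}{2U}.
\]
In particular $\frac25U\le\E[M]\le U$. Moreover $\P(M\le\delta U)\le\frac52\delta$ for $\delta>0$, and $\P(M\ge tU)\le e^{-t/e}$ for $t\ge e$.
\end{theorem}

The ratio $M/U$ need not be close to $1$ when $U$ is large, as Theorem~\ref{thm:exch} will show. To give a condition under which it is, we follow one fragment of $E$. Let $(A_t)_{t\ge0}$ be the Markov chain started from $E$ that jumps from $A$ to $A'$ at rate $k(A,A')U(A')/U(A)$. We call it the \emph{spine}. Let $\zeta$ be the first ring of a clock that rings at rate $U(A_t)/5$.

\begin{theorem}\label{thm:lln}
For every mechanism,
\[
    \E\Big[\frac{(M-U)^2}{MU}\Big]\le4\,\E[\zeta].
\]
\end{theorem}

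Let us explain where these bounds come from. The rate at which $M(A)$ increases is exactly $\cL M(A)$. By Jensen's inequality, the mean of $M(A)$ is then a subsolution of \eqref{eq:U}. The main observation of this work is that the \emph{harmonic} mean of $M(A)$ is a supersolution of almost the same equation. The harmonic mean is the smaller of the two means, while a maximum principle forces it to be almost the larger. No estimate on the correlations between genes is needed.

Comparison with a deterministic equation, and test functions such as $1/M$, are classical tools for pure coalescents \citep{schw,bbl}. The maximum principle and the change of measure defining the spine are also standard.

\begin{remark}
Some restriction on the number of pieces is necessary. Suppose that each block is instead shattered into singletons at a rate $r<1/2$. Then the number of blocks on $[n]$ is tight as $n\to\infty$ \citep{kprs}, whereas the analogue of \eqref{eq:U} predicts $\sqrt{2rn}$.
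\end{remark}

\paragraph{Size of the small blocks.}
Suppose that $\nu\ne0$, and think of $B\cap\tau$ as the piece that is broken off the block $B$. Pieces are produced at total rate
\[
    S=\int M(\tau)\,\nu(\diff\tau).
\]
Conditionally on $\Pi$, the sizes of a uniformly chosen block and of a typical piece have generating functions
\[
    G(z)=\frac1M\sum_{B\in\Pi}z^{|B|},\qquad
    G^*(z)=\frac1S\int\sum_{B\in\Pi:\,B\cap\tau\ne\emptyset}z^{|B\cap\tau|}\,\nu(\diff\tau).
\]
We introduce the deterministic quantities
\begin{equation}\label{eq:eps}
    \omega=\max_{x\in E}\nu(\{\tau:x\in\tau\}),\qquad
    \varepsilon=\frac1U+\frac{\omega^2}{U^2}+\frac1{U^3}\int U(\tau)^2\,\nu(\diff\tau).
\end{equation}

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ such that, for every nonzero mechanism and every $z\in[0,1]$,
\[
    \E\big[(M^2-2S)^2\big]\le C\varepsilon\,U^4,\qquad
    \E\Big|G(z)-\Big(1-\sqrt{1-G^*(z)}\Big)\Big|\le C\varepsilon^{1/8}.
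\]
\end{theorem}

Thus, when $\varepsilon$ is small, the size of a typical block is close in law to the sum of the sizes of $J$ independent pieces. This is the law predicted by the immigration picture of \citet{fls}, and it does not require exchangeability.

\paragraph{Exchangeable fragmentation.}
Let $d\ge0$, and let $\lambda$ be a measure on $(0,1/2]$ with $\int x\,\lambda(\diff x)<\infty$. Each gene is eroded at rate $d$. In addition, at rate $\lambda(\diff x)$ each block is split along a set $\tau$ that contains each gene independently with probability $x$. This is the general exchangeable fragmentation in which blocks split in two. Set
\[
    \Phi(q)=dq+\int\big(1-(1-x)^q\big)\,\lambda(\diff x),\qquad q\ge0.
\]
By consistency, the stationary partitions of the sets $[n]$ can be realized as the restrictions of one exchangeable partition of $\N$. Let $(\beta_i)_{i\ge1}$ be its ranked asymptotic frequencies. Let $M_n=M([n])$, and let $\mu^n_k$ be the proportion of blocks of size $k$ in the restriction to $[n]$.

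\begin{theorem}\label{thm:exch}
Suppose that $\Phi$ is unbounded and regularly varying at infinity with index $\gamma\in[0,1]$.
\begin{enumerate}[label=\upshape(\roman*)]
    \item If $\gamma>0$, then $\xi=\sum_i\beta_i^\gamma$ is a.s.\ finite and, almost surely, for all $k\ge1$,
    \[
        \lim_{n\to\infty}\frac{M_n}{\sqrt{\Phi(n)}}=\sqrt{2\xi},\qquad
        \lim_{n\to\infty}\mu^n_k=\frac{\gamma}{2}\,\frac{\Gamma(k-\gamma/2)}{k!\,\Gamma(1-\gamma/2)}.
    \]
    Moreover $\#\{i:\beta_i\ge x\}\sim\sqrt{2\xi\,\Phi(1/x)}\,/\,\Gamma(1-\gamma/2)$ a.s.\ as $x\to0$. The variable $\xi$ equals $1$ if $\gamma=1$, and has unbounded support if $\gamma<1$.
    \item If $\gamma=0$, then $M_n/u_n\to1$ and $\mu^n_k\to0$ in probability, where $u_1=1$ and
    \[
        u_n^2=2\sum_{j=1}^{n-1}u_j\binom nj\int x^j(1-x)^{n-j}\,\lambda(\diff x),\qquad n\ge2.
    \]
    If $\Phi(n)\sim c(\log n)^\rho$ with $c,\rho>0$, then $u_n\sim\dfrac{2\Gamma(\rho+1)^2}{\Gamma(2\rho+1)}\,c(\log n)^\rho$.
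\end{enumerate}
\end{theorem}

\begin{remark}
For $\lambda=0$, point {\upshape(i)} is an almost sure version of the theorem of \citet{fls} on small blocks. For $\lambda(\diff x)=\theta\,\diff x/(x(1-x))$, detailed balance shows that $\Pi$ has the Ewens distribution with parameter $\theta$, and point {\upshape(ii)} gives back the classical estimate $M_n\sim\theta\log n$.
\end{remark}

\paragraph{Erosion of tracts.}
Introgression usually moves a stretch of neighbouring genes. Let $(\eta_k)_{k\ge1}$ be nonnegative with $0<\sum_k\eta_k<\infty$, and set $\bar\eta(k)=\sum_{j\ge k}\eta_j$. For each $i\in\Z$ and $k\ge1$, we split each block along the tract $\{i,\dots,i+k-1\}$ at rate $\eta_k$. The stationary partitions of the finite subsets of $\Z$ define a shift-invariant partition of $\Z$. We keep the notation $M_n$ and $\mu^n_k$.

\begin{theorem}\label{thm:tracts}
The following limits hold in probability.
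\begin{enumerate}[label=\upshape(\roman*)]
    \item If $\sum_k\eta_k\sqrt k<\infty$, then $M_n/\sqrt n$ converges to a positive finite random variable, and $(\mu^n_k)_{k\ge1}$ converges to the law of a sum of $J$ i.i.d.\ positive integers, whose common law may be random. If $\sum_k\eta_k\sqrt k=\infty$, then $M_n/\sqrt n\to\infty$.
    \item If $\bar\eta(k)\sim c\,k^{-1/2}$ with $c>0$, then $M_n/(\sqrt n\log n)\to c/2$.
    \item If $\bar\eta(k)\asymp k^{-\alpha}$ with $0<\alpha<1/2$, then $M_n/U([n])\to1$, and $U([n])\asymp n^{1-\alpha}$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio is bounded above and below by positive constants. The exponent $1/2$ has a simple explanation. If $k$ consecutive genes have about $\sqrt k$ ancestors, then tracts of length $k$ produce pieces at a rate of order $n\eta_k\sqrt k$. The square root law is self-consistent only when these rates are summable.

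\paragraph{Multiple mergers.}
Let the blocks now merge as in a $\Lambda$-coalescent \citep{pitman,sagitov}: among $b$ blocks, any $j\ge2$ given blocks merge at rate $\int x^{j-2}(1-x)^{b-j}\Lambda(\diff x)$. For $q\ge1$, set
\[
    \psi(q)=\int\frac{qx-1+(1-x)^q}{x^2}\,\Lambda(\diff x),
\]
where the integrand is $q(q-1)/2$ at $x=0$. Define $U\ge1$ by $\cL U=\psi(U)$.

\begin{theorem}\label{thm:lambda}
Let $\Lambda$ be a measure on $[0,1)$ with $\int(1-x)^{-1}\Lambda(\diff x)<\infty$ and $\liminf_{x\to0}\Lambda([0,x])/x>0$. There is a constant $C_\Lambda$ such that, for every $E$ and every $\nu$,
\[
    \E[M]\le U,\qquad\E[1/M]\le C_\Lambda/U.
\]
\end{theorem}

This covers the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$.

\paragraph{Outline.}
Section~\ref{S:number} contains the proofs of Theorems~\ref{thm:order} and~\ref{thm:lln}, and Section~\ref{S:small} that of Theorem~\ref{thm:small}. Exchangeable fragmentation is treated in Section~\ref{S:exch}, and tracts in Section~\ref{S:tracts}. Theorem~\ref{thm:lambda} is proved in Appendix~\ref{A:lambda}. We write $\norm{\cdot}_p$ for the $L^p$ norm. The constants $C$ and $c'$ are positive and may change from line to line.

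\paragraph{Possible extensions.}
Theorems~\ref{thm:lln} and~\ref{thm:small} give sufficient conditions only, and we do not have a description of all the possible limits of $M/U$. In Theorem~\ref{thm:tracts}(iii) we expect $U([n])/n^{1-\alpha}$ to converge when $k^\alpha\bar\eta(k)$ does, but we have not proved it. It would also be interesting to know what replaces \eqref{eq:U} when a block can break into an unbounded number of pieces.

\section{Number of blocks}\label{S:number}

In this section we compare $U$ with the arithmetic and harmonic means
\[
    m(A)=\E[M(A)],\qquad h(A)=\frac1{\E[1/M(A)]},\qquad A\ne\emptyset.
\]
They satisfy $1\le h\le m$, and $m$ is nondecreasing for inclusion. All set functions are taken to vanish at $\emptyset$.

\subsection{Balance equations}

Along the chain, $M(A)$ moves by steps of size one. It decreases at rate
\[
    Q(A)=\frac{M(A)(M(A)-1)}2 .
\]
The number of blocks that meet both $A\cap\tau$ and $A\setminus\tau$ is $M(A\cap\tau)+M(A\setminus\tau)-M(A)$. Hence $M(A)$ increases at rate
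\begin{equation}\label{eq:T}
    T(A)=\cL M(A).
\end{equation}
At stationarity, jumps from $j$ to $j+1$ and jumps from $j+1$ to $j$ have the same mean rate. Multiplying by $f(j)$ and summing over $j\ge1$ gives, for any function $f$,
\begin{equation}\label{eq:flux}
    \E\big[f(M(A))\,T(A)\big]=\E\big[f(M(A)-1)\,Q(A);\,M(A)\ge2\big].
\end{equation}

\begin{proposition}\label{prop:subsuper}
Let $p\ge1$ and $s(A)=\norm{M(A)}_p$. On nonempty sets,
\[
    \frac{\cL s}{s}\ge\frac{s-p}2,\qquad
    \frac{\cL h}{h}\le\min\Big(\frac h2+1,\;2h-2\Big).
\]
\end{proposition}

\begin{proof}
Fix $A$, and omit it from the notation. For $A'\subset A$, H\"older's inequality gives $\E[M^{p-1}M(A')]\le s^{p-1}s(A')$, with equality for $A'=A$. In \eqref{eq:L} only the term $f(A)$ has a negative coefficient. So \eqref{eq:T} yields $\E[M^{p-1}T]\le s^{p-1}\cL s$. On the other hand, \eqref{eq:flux} and the inequalities of Bernoulli and Jensen give
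\[
    \E[M^{p-1}T]=\tfrac12\E[M(M-1)^p]\ge\tfrac12\E[M^{p+1}-pM^p]\ge\tfrac12(s^{p+1}-ps^p).
\]
This proves the first bound.

For nonempty $A'\subset A$, the Cauchy--Schwarz inequality gives $\E[1/M]^2\le\E[M(A')/M^2]\,\E[1/M(A')]$, that is,
\begin{equation}\label{eq:CS}
    \E\Big[\frac{M(A')}{M^2}\Big]\ge\frac{h(A')}{h^2}.
\end{equation}
There is again equality for $A'=A$, so $\E[T/M^2]\ge\cL h/h^2$. For $j\ge2$, the ratio $j/(2(j-1))$ is at most $\frac12+\frac1j$ and at most $2-\frac2j$. Both bounds are nonnegative for $j=1$. Thus \eqref{eq:flux} with $f(j)=j^{-2}$ gives
\begin{equation}\label{eq:inverse}
    \E\Big[\frac T{M^2}\Big]=\E\Big[\frac{M}{2(M-1)};\,M\ge2\Big]
    \le\min\Big(\frac12+\frac1h,\;2-\frac2h\Big).
\end{equation}
Multiplying by $h$ proves the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

We use the following maximum principle.

\begin{lemma}\label{lem:max}
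Let $f$ and $g$ be positive on the nonempty subsets of $E$. If $A$ maximizes $f/g$, then $\cL f(A)/f(A)\le\cL g(A)/g(A)$.
\end{lemma}

\begin{proof}
For every nonempty $A'$ we have $f(A')/f(A)\le g(A')/g(A)$. Insert this in \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Recall that $\cL U/U=(U-1)/2$. At a set that maximizes $s/U$, Proposition~\ref{prop:subsuper} and Lemma~\ref{lem:max} give $s-p\le U-1$. As $U\ge1$, we get $s\le pU$ at this set, and hence at every set.

At a set that maximizes $U/h$, they give $U\le h+3$ and $U\le4h-3$. Adding these, we get $2U\le5h$ at this set, and hence at every set. In particular
\begin{equation}\label{eq:sandwich}
    \tfrac25U\le h\le m\le U.
\end{equation}
The tail bounds follow from Markov's inequality, applied to $1/M$ and to $M^{t/e}$.
\end{proof}

The function $A\mapsto|A|$ is annihilated by $\cL$. By Lemma~\ref{lem:max}, we have $U=1$ at a set that maximizes $U(A)/|A|$. Therefore
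\begin{equation}\label{eq:card}
    U(A)\le|A|\quad\text{for all }A\subset E.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lln}}

The generator of the spine is $\cG f=(\cL(Uf)-f\cL U)/U$. Set $y=h/U$ and $w=1-y$. By \eqref{eq:sandwich} we have $\frac25\le y\le1$, and Proposition~\ref{prop:subsuper} gives
\[
    \cG w=y\Big(\frac{\cL U}U-\frac{\cL h}h\Big)\ge\frac y2\,(Uw-3)\ge\frac U5\,w-\frac32 .
\]
Let $e_t=\exp(-\frac15\int_0^tU(A_r)\,\diff r)$, so that $\E[e_t]=\P(\zeta>t)$. The derivative of $\E[e_tw(A_t)]$ is at least $-\frac32\E[e_t]$, and $e_t\le e^{-t/5}$. Integrating over $t\ge0$ gives $w(E)\le\frac32\E[\zeta]$. Finally, at the set $E$,
\[
    \E\Big[\frac{(M-U)^2}{MU}\Big]=\frac mU+\frac Uh-2\le\frac wy\le\frac52\,w\le4\,\E[\zeta].
\]
This proves the theorem.\qed

\subsection{Homogeneous genomes}\label{SS:homogeneous}

In our two applications, the comparison can often be reduced to one between sequences. For $A\subset E$, let $S(A)=\int M(A\cap\tau)\,\nu(\diff\tau)$. A block $B$ that meets $A\cap\tau$ also meets $A\setminus\tau$, unless $\tau$ contains $B\cap A$. For each block meeting $A$, such sets $\tau$ have total mass at most $\omega$. Hence
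\begin{equation}\label{eq:ST}
    S(A)-\omega M(A)\le T(A)\le S(A).
\end{equation}

Suppose now that for each $n\ge2$ we have a nonzero mechanism $\nu_n$ on $[n]$. Write $M_n$, $m_n$, $h_n$, $U_n$, $\omega_n$ and $\varepsilon_n$ for the associated quantities, with $M_1=1$. Assume that $M(\tau)$ has the law of $M_{|\tau|}$ for every $\tau$ charged by $\nu_n$. This holds for exchangeable fragmentation and for tracts. Set
\[
    a_{n,j}=\nu_n(\{\tau:|\tau|=j\}),\qquad1\le j<n.
\]

\begin{lemma}\label{lem:scalar}
Let $(u_n)_{n\ge1}$ be a positive sequence tending to infinity, and let $b_n=2u_n^{-2}\sum_{j<n}a_{n,j}u_j$.
\begin{enumerate}[label=\upshape(\roman*)]
    \item If $(b_n)$ is bounded, then $m_n=O(u_n)$.
    \item If $\liminf b_n>0$ and $\omega_n=o(u_n)$, then $u_n=O(h_n)$.
    \item If $b_n\to1$, $\omega_n=o(u_n)$, and $a_{n,j}=o(u_n^2)$ for each $j$, then $m_n\sim u_n$ and $M_n/u_n\to1$ in probability.
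\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flux} we have $\E[Q]=\E[T]$, so Jensen's inequality and \eqref{eq:ST} give $m_n(m_n-1)/2\le\sum_ja_{n,j}m_j$. From \eqref{eq:ST}, \eqref{eq:CS} and \eqref{eq:inverse} we get $\sum_ja_{n,j}h_j\le h_n^2/2+(1+\omega_n)h_n$. Set $r_n=m_n/u_n$ and $q_n=h_n/u_n$. Let $(p_{n,j})_{j<n}$ be the probability vector proportional to $(a_{n,j}u_j)_{j<n}$. The two inequalities become
\begin{equation}\label{eq:rq}
    r_n\Big(r_n-\frac1{u_n}\Big)\le b_n\sum_{j<n}p_{n,j}r_j,\qquad
    q_n\Big(q_n+\frac{2(1+\omega_n)}{u_n}\Big)\ge b_n\sum_{j<n}p_{n,j}q_j.
\end{equation}
Whenever $r_n\ge\max_{j<n}r_j$, we obtain $r_n\le b_n+1/u_n$. This proves (i). Whenever $q_n\le\min_{j<n}q_j$, we obtain $q_n\ge b_n-2(1+\omega_n)/u_n$. This proves (ii).

In case (iii), the limits $r=\limsup r_n$ and $q=\liminf q_n$ therefore satisfy $0<q\le r<\infty$. As $p_{n,j}\to0$ for each $j$, \eqref{eq:rq} gives $r^2\le r$ and $q^2\ge q$. Thus $q=r=1$, and both sequences tend to $1$. The nonnegative variable $M_n/u_n+u_n/M_n-2$ has mean $r_n+1/q_n-2\to0$, which proves the convergence in probability.
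\end{proof}

\section{Size of the small blocks}\label{S:small}

In this section we prove Theorem~\ref{thm:small}. We first show that $Q(A)$ is close to $S(A)$, uniformly in $A$. Choosing $A$ at random then gives access to the sizes of the blocks.

\begin{lemma}\label{lem:slave}
For every $A\subset E$, we have $\E[(S(A)-Q(A))^2]\le27\,\varepsilon\,U(E)^4$.
\end{lemma}

\begin{proof}
In this proof, $M$, $Q$, $S$ and $T$ are evaluated at $A$ unless another set is indicated. A merger cannot increase $S$ or $M$, and a split cannot decrease them. So the product of their jumps is always nonnegative. The drift of $M$ is $T-Q$, and the drift of $S$ is at least $-\int Q(A\cap\tau)\,\nu(\diff\tau)$. The drift of $SM$ has mean zero at stationarity, and therefore
\[
    \E[S(T-Q)]\le\int\E[M\,Q(A\cap\tau)]\,\nu(\diff\tau).
\]
Next, \eqref{eq:flux} with $f(j)=j(j+1)/2$ reads $\E[(Q+M)T]=\E[Q^2]$. Using \eqref{eq:flux} again with $f(j)=j$, we get
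\[
    \E[Q(Q-T)]=\E[MT]\le\E[MQ].
\]
The left-hand sides of the two displays add up to $\E[(S-Q)(T-Q)]$. By \eqref{eq:ST},
\[
    2(S-Q)(T-Q)\ge(S-Q)^2-(S-T)^2\ge(S-Q)^2-\omega^2M^2.
\]
Since $M(\cdot)$ is nondecreasing for inclusion, it follows that
\[
    \E[(S-Q)^2]\le\omega^2\,\E[M(E)^2]+\E[M(E)^3]+\int\E[M(E)M(\tau)^2]\,\nu(\diff\tau).
\]
H\"older's inequality and Theorem~\ref{thm:order}, with $p=2$ and $p=3$, give the result.
\end{proof}

For $z\in[0,1]$, and with the convention $0^0=1$, define
\[
    X_z(A)=\sum_{B\in\Pi}\big(1-z^{|B\cap A|}\big),\qquad
    S_z=\int X_z(\tau)\,\nu(\diff\tau).
\]
Then $X_0(A)=M(A)$ and $S_0=S(E)$.

\begin{proposition}\label{prop:slave}
There is an absolute constant $C$ such that, for all $z\in[0,1]$,
\[
    \norm{X_z(E)^2-2S_z}_2\le C\sqrt\varepsilon\,U(E)^2 .
\]
\end{proposition}

\begin{proof}
Let $A$ contain each gene with probability $1-z$, independently of the other genes and of $\Pi$. Given $\Pi$, the variable $M(A)$ is a sum of $M(E)$ independent indicators, and its mean is $X_z(E)$. Thus
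\[
    \E[S(A)\mid\Pi]=S_z,\qquad0\le X_z(E)^2-2\,\E[Q(A)\mid\Pi]\le M(E).
\]
Apply Lemma~\ref{lem:slave} conditionally on $A$, and then Jensen's inequality. The remaining error is $\norm{M(E)}_2\le2U(E)\le2\sqrt\varepsilon\,U(E)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The first bound is Proposition~\ref{prop:slave} with $z=0$. For the second, note that $1-G(z)=X_z(E)/M$ and $1-G^*(z)=S_z/S$, and that both lie in $[0,1]$. Let $\Delta=|X_z(E)^2-2S_z|+|M^2-2S|$. Then
\[
    \Big|1-G(z)-\sqrt{1-G^*(z)}\Big|^2\le\Big|\frac{X_z(E)^2}{M^2}-\frac{S_z}S\Big|\le\frac\Delta{M^2}.
\]
We distinguish according to whether $M\le\delta U$ or not. By Theorem~\ref{thm:order} and Proposition~\ref{prop:slave}, the expectation in the statement is at most $\frac52\delta+C\varepsilon^{1/4}/\delta$. Take $\delta=\varepsilon^{1/8}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exch}}\label{S:exch}

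We first describe the sizes of the sets $\tau\cap[n]$, and then treat the two regimes separately. From now on constants may depend on the model.

\subsection{Preliminaries on the splitting rates}

We are in the setting of Section~\ref{SS:homogeneous}, with $\omega_n\le\Phi(1)$ and
\[
    a_{n,j}=dn\mathbf 1_{\{j=1\}}+\binom nj\int x^j(1-x)^{n-j}\,\lambda(\diff x).
\]
We also use this formula to define $a_{n,n}$, which is $O(2^{-n})$. Let $N_{n,p}$ be binomial with parameters $n$ and $p$. A given set of $j$ genes is met by $\tau$ at rate $\Phi(j)$. Computing in two ways the rate at which $\tau$ meets a $p$-thinning of $[n]$, we get
\begin{equation}\label{eq:thin}
    \sum_{j=1}^na_{n,j}\big(1-(1-p)^j\big)=\E[\Phi(N_{n,p})].
\end{equation}
For $p=1$ this says that $\sum_{j\le n}a_{n,j}=\Phi(n)$. For fixed $p>0$, regular variation and bounded convergence show that the right-hand side is equivalent to $p^\gamma\Phi(n)$. By the continuity theorem for generating functions,
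\begin{equation}\label{eq:sibuya}
    \frac{a_{n,j}}{\Phi(n)}\longrightarrow\pi_j,\qquad\text{where}\quad
    \sum_{j\ge1}\pi_jz^j=1-(1-z)^\gamma\quad\text{for }0\le z<1 .
\end{equation}
The $\pi_j$ sum to one if $\gamma>0$, and they all vanish if $\gamma=0$.

Now take $p=1/k$ in \eqref{eq:thin}. The concavity of $\Phi$ and Potter's bounds \citep[Theorem~1.5.6]{bgt} give, for each $b<\gamma$,
\begin{equation}\label{eq:tail}
    \sum_{j=k}^na_{n,j}\le2\Phi(n/k)\le C_b\,k^{-b}\,\Phi(n),\qquad1\le k\le n .
\end{equation}
Consequently $\sum_ja_{n,j}j^b=O(\Phi(n))$ for every $b<\gamma$.

\subsection{Positive index}

Assume that $\gamma>0$.

\paragraph{Order of magnitude.}
Take $u_n=\sqrt{\Phi(n)}$. We have $u_1\le u_j\le Cj^{2\gamma/3}$, so points (i) and (ii) of Lemma~\ref{lem:scalar} apply. With \eqref{eq:sandwich}, they give $m_n\asymp U_n\asymp\sqrt{\Phi(n)}$. In particular $m_n=o(n)$, so the partition has no dust and $\sum_i\beta_i=1$ a.s. For $j\le n$ we have $\Phi(j)\le Cj^{9\gamma/8}\le Cn^{\gamma/4}j^{7\gamma/8}$. Thus the integral in \eqref{eq:eps} is $O(n^{\gamma/4}\Phi(n))$, and
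\begin{equation}\label{eq:epsn}
    \varepsilon_n=O(n^{-\gamma/5}).
\end{equation}

\paragraph{Production of pieces.}
Fix $z\in[0,1)$, and write $S_{n,z}$ for the variable $S_z$ on $[n]$. Then $S_{n,z}=\sum_{j<n}a_{n,j}\bar X_{n,j}(z)$, where $\bar X_{n,j}(z)$ is the average of $X_z(A)$ over the subsets $A\subset[n]$ of size $j$. Given $(\beta_i)$, the partition is generated by i.i.d.\ colours with law $(\beta_i)$, and $\bar X_{n,j}(z)$ is a U-statistic of these colours. It is therefore a reverse martingale in $n\ge j$, and
\[
    \lim_{n\to\infty}\bar X_{n,j}(z)=\sum_i\Big(1-\big(1-(1-z)\beta_i\big)^j\Big)\quad\text{a.s.}
\]
Let $M^*_j=\sup_{n\ge j}\bar X_{n,j}(0)$. Doob's inequality and Theorem~\ref{thm:order} give $\E[M^*_j]\le4U_j\le Cj^{2\gamma/3}$. By monotonicity of $M(\cdot)$, we have $\bar X_{n,j}(z)\le M^*_{j'}$ whenever $j\le\min(n,j')$. Hence \eqref{eq:tail} gives, for all $n$ and $K$,
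\[
    \frac1{\Phi(n)}\sum_{2^K\le j<n}a_{n,j}\bar X_{n,j}(z)\le C\sum_{k\ge K}2^{-3\gamma k/4}M^*_{2^{k+1}} .
\]
The right-hand side is the tail of a series with finite mean, so it tends to $0$ a.s.\ as $K\to\infty$. We may thus pass to the limit term by term. By \eqref{eq:sibuya},
\begin{equation}\label{eq:Slimit}
    \lim_{n\to\infty}\frac{S_{n,z}}{\Phi(n)}
    =\sum_i\sum_j\pi_j\Big(1-\big(1-(1-z)\beta_i\big)^j\Big)=(1-z)^\gamma\xi<\infty\quad\text{a.s.}
\end{equation}

\paragraph{Convergence.}
Fix $\delta>0$. By Proposition~\ref{prop:slave}, \eqref{eq:epsn}, \eqref{eq:Slimit} and the Borel--Cantelli lemma,
\[
    \frac{X_z([n])^2}{\Phi(n)}\longrightarrow2(1-z)^\gamma\xi\quad\text{a.s.}
\]
along the subsequence $n=\lfloor(1+\delta)^k\rfloor$. Now $X_z([n])$ is nondecreasing in $n$ and $\Phi$ is regularly varying. Letting $\delta\to0$ extends the convergence to the whole sequence.

The case $z=0$ gives the limit of $M_n/\sqrt{\Phi(n)}$. Taking ratios, we find that a.s., for all rational $z\in[0,1)$,
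\[
    \sum_k\mu^n_kz^k\longrightarrow1-(1-z)^{\gamma/2}.
\]
This gives the limit of $\mu^n_k$.

\paragraph{Small frequencies.}
We use a standard argument on occupancy schemes \citep{karlin,ghp}. Given $(\beta_i)$, the variable $M_n$ is a sum of negatively correlated indicators. Its conditional variance is thus at most its conditional mean, and its ratio to this mean tends to $1$ in conditional probability. Since $\xi$ is a function of $(\beta_i)$, we get a.s.
\[
    q\int_0^\infty e^{-qy}\,V(y)\,\diff y=\sum_i\big(1-(1-\beta_i)^q\big)\sim\sqrt{2\xi\,\Phi(q)},
    \qquad V(y)=\#\{i:\beta_i\ge1-e^{-y}\}.
\]
This holds as $q\to\infty$ along the integers, and along the reals by monotonicity. The function $V$ is monotone, and the right-hand side is regularly varying with index $\gamma/2<1$. Karamata's Tauberian theorem and the monotone density theorem \citep[Section~1.7]{bgt} give $V(y)\sim\sqrt{2\xi\,\Phi(1/y)}/\Gamma(1-\gamma/2)$ as $y\to0$, which is the claim.

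\paragraph{Randomness of the limit.}
If $\gamma=1$, then $\xi=\sum_i\beta_i=1$. Suppose that $\gamma<1$, so that $\lambda\ne0$. Let $W=\sum_i\beta_i^2$, and let $w_*$ be its essential infimum. Jensen's inequality gives $\xi\ge W^{\gamma-1}$, so it is enough to prove that $w_*=0$.

Let $W_n$ be the proportion of pairs in $[n]$ that lie in a common block. Then $W_n\to W$ a.s. Set $f(w)=\max(w_*-w,0)^2$. At stationarity the drift of $f(W_n)$ has mean zero. The drift of $W_n$ due to mergers is at most $1$. By convexity, mergers thus contribute at least $f'(W_n)$ to the drift of $f(W_n)$, and $\E[f'(W_n)]\to0$. Every split has a nonnegative contribution. Keeping only the splits of the block with frequency $\beta_1$, and using Fatou's lemma and $f(W)=0$, we obtain
\[
    \E\int f\big(W-2x(1-x)\beta_1^2\big)\,\lambda(\diff x)=0 .
\]
Since $\beta_1\ge W\ge w_*$, it follows that for some $x\in(0,1/2]$ we have $W\ge w_*+2x(1-x)w_*^2$ a.s. This forces $w_*=0$, and ends the proof of (i).

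\subsection{Index zero}

Assume that $\gamma=0$, so that $d=0$. The sequence $(u_n)$ of the statement satisfies $b_n=1$. We have $u_n^2\ge2(\Phi(n)-a_{n,n})\min_{j<n}u_j$. As $\Phi(n)\to\infty$, this shows first that $\inf_nu_n>0$, and then that $\Phi(n)=O(u_n^2)$. By \eqref{eq:sibuya}, $a_{n,j}=o(u_n^2)$ for each $j$. Lemma~\ref{lem:scalar}(iii) gives $M_n/u_n\to1$ in probability and $m_n\sim u_n$. In particular $m_n^2\sim2\sum_{j\le n}a_{n,j}m_j$.

To count the small blocks, let $N=N_{n,1/2}$ and $\tilde m_n=\E[m_N]$. The sequence $(m_n)_{n\ge0}$ is nondecreasing and concave, with $m_0=0$. So $\tilde m_n\ge m_n/2$, and $m_N/\tilde m_n$ is bounded and tends to $1$ in probability. The thinning argument that led to \eqref{eq:thin} gives
\[
    2\sum_{j\le n}a_{n,j}\tilde m_j=2\,\E\Big[\sum_{j\le N}a_{N,j}m_j\Big]\sim\E[m_N^2]\sim\tilde m_n^2 .
\]
Hence Lemma~\ref{lem:scalar}(iii) also applies to $(\tilde m_n)$, and $\tilde m_n\sim m_n$. But $m_n-\tilde m_n=\E[M_n\sum_k2^{-k}\mu^n_k]$. Therefore $\mu^n_k\to0$ in probability.

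Finally, suppose that $\Phi(n)\sim c(\log n)^\rho$. Choose $j$ with probability $a_{n,j}/\Phi(n)$. Equation \eqref{eq:thin} with $p=n^{-y}$ shows that $\log j/\log n$ converges in law to a variable $Y$ such that $\P(Y>y)=(1-y)^\rho$ for $0<y<1$. We have $\E[Y^\rho]=\Gamma(\rho+1)^2/\Gamma(2\rho+1)$. The sequence $2c\,\E[Y^\rho](\log(1+n))^\rho$ then satisfies the assumptions of Lemma~\ref{lem:scalar}(iii). It is thus equivalent to $m_n$, and so to $u_n$.\qed

\section{Proof of Theorem~\ref{thm:tracts}}\label{S:tracts}

Set $\Psi(n)=\sum_{j\le n}\bar\eta(j)=\sum_k\eta_k\min(k,n)$. The trace of a tract on $[n]$ is an interval, so we are again in the setting of Section~\ref{SS:homogeneous}. Counting separately the intervals that contain an endpoint of $[n]$, we find
\begin{equation}\label{eq:atract}
    a_{n,j}=(n-j-1)\eta_j+2\bar\eta(j),\qquad\omega_n\le3\Psi(n).
\end{equation}
The three points will follow respectively from Proposition~\ref{prop:slave}, Lemma~\ref{lem:scalar} and Theorem~\ref{thm:lln}.

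\subsection{Short tracts and the critical case}

\begin{proof}[Proof of {\upshape(i)}]
Suppose that $\sum_k\eta_k\sqrt k<\infty$. Then $\Psi(n)=o(\sqrt n)$ by dominated convergence, and $\sum_ja_{n,j}\sqrt j\asymp n$. Lemma~\ref{lem:scalar} with $u_n=\sqrt n$ gives $m_n\asymp U_n\asymp\sqrt n$. Moreover $\sum_ja_{n,j}j\le3n\Psi(n)=o(n^{3/2})$. Hence $\varepsilon_n\to0$.

By the ergodic theorem, the averages over $i$ of $X_z(\{i,\dots,i+k-1\})$ converge in $L^1$ to a variable $\bar X_k(z)$, whose mean is at most $m_k\le C\sqrt k$. The intervals that contain an endpoint of $[n]$ contribute at most $2\Psi(n)m_n=o(n)$ to the mean of $S_{n,z}$. By dominated convergence,
\[
    \frac{S_{n,z}}n\longrightarrow\xi(z):=\sum_k\eta_k\bar X_k(z)\quad\text{in }L^1.
\]
Each $\bar X_k(z)$ is a linear combination of $1-z,\dots,1-z^k$ with nonnegative random coefficients, and $\sum_k\eta_k\le\xi(0)<\infty$ a.s. So $1-\xi(z)/\xi(0)$ is the generating function of a random probability measure on the positive integers. Proposition~\ref{prop:slave} gives $X_z([n])/\sqrt n\to\sqrt{2\xi(z)}$ in probability. Therefore $M_n/\sqrt n\to\sqrt{2\xi(0)}$ and
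\[
    \sum_k\mu^n_kz^k\longrightarrow1-\sqrt{\xi(z)/\xi(0)}
\]
in probability, as claimed.

Now let $(\eta_k)$ be arbitrary. A block is contained in at most $k$ tracts of length $k$. Keeping only the tracts of length at most $K$ that lie inside $[n]$, we get
\[
    2U_n^2\ge\E[Q([n])]=\E[T([n])]\ge\sum_{k\le K}\eta_k\big((n-K)m_k-KU_n\big).
\]
Hence $\liminf2U_n^2/n\ge\sum_k\eta_km_k$. This sum is positive, so $m_k\ge c'\sqrt k$ by \eqref{eq:sandwich}. If $\sum_k\eta_k\sqrt k=\infty$, the sum is therefore infinite, and $U_n/\sqrt n\to\infty$. By Theorem~\ref{thm:order}, $\E[\sqrt n/M_n]\to0$.
\end{proof}

\begin{proof}[Proof of {\upshape(ii)}]
Take $u_n=\frac c2\sqrt n\log(1+n)$. Summation by parts gives $\sum_{j<n}\eta_ju_j\sim\frac{c^2}8(\log n)^2$. As $\Psi(n)=O(\sqrt n)$, we deduce from \eqref{eq:atract} that
\[
    2\sum_{j<n}a_{n,j}u_j=2n\sum_{j<n}\eta_ju_j+O(u_n\Psi(n))\sim u_n^2 .
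\]
We also have $\omega_n=o(u_n)$ and $a_{n,j}=O(n)=o(u_n^2)$. Lemma~\ref{lem:scalar}(iii) gives the result.
\end{proof}

\subsection{Long tracts}

Assume that $\bar\eta(k)\asymp k^{-\alpha}$ with $0<\alpha<1/2$. Set $\gamma=1-\alpha\in(1/2,1)$, so that $\Psi(n)\asymp n^\gamma$. Since $\gamma>\alpha$, summation by parts gives $\sum_ja_{n,j}j^\gamma=O(n^{2\gamma})$. Lemma~\ref{lem:scalar}(i) and \eqref{eq:sandwich} yield $U_n=O(n^\gamma)$.

Two genes at distance $r$ are separated at rate $2\Psi(r)$ and reunited at rate $1$. They are thus in the same block with probability $1/(1+2\Psi(r))$. The Cauchy--Schwarz inequality gives
\[
    |A|^2\le m(A)\,\E\Big[\sum_{B\in\Pi}|B\cap A|^2\Big]=m(A)\sum_{x,y\in A}\frac1{1+2\Psi(|x-y|)}.
\]
If $A$ lies in an interval of length $r$, the last sum is $O(r^{2-\gamma})$. Since $m$ is nondecreasing, we conclude that
\begin{equation}\label{eq:fat}
    U(A)\ge m(A)\ge c'r^\gamma\quad\text{if $A$ contains at least half of an interval of length $r$.}
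\end{equation}
In particular $U_n\asymp n^\gamma$.

It remains to show that $\E[\zeta]\to0$. We compare the spine with a simpler process. Let the tracts of $\Z$ arrive as independent Poisson processes, each with its own rate, and let $x$ be an independent uniform element of $[n]$. Let $F_t$ be the set of genes of $[n]$ that no tract has separated from $x$ by time $t$.

\begin{lemma}\label{lem:tagged}
For all fixed $t,L>0$, we have $\P\big(\int_0^tU(F_s)\,\diff s\le L\big)=o(n^{-\alpha})$.
\end{lemma}

\begin{proof}
We condition on $x$. By reflection we may assume that $x\le(n+1)/2$, and we shift the genome so that $x$ is at the origin. Let $N=\lfloor\log_2n\rfloor-1$. The intervals $D_j=\{2^j,\dots,2^{j+1}-1\}$, for $0\le j<N$, lie in the shifted genome.

Fix $\delta\in(0,\min(t,1)]$, and set $t_j=\delta2^{-j\gamma}$. Call $j<N$ \emph{bad} if more than half of $D_j$ has been separated from $0$ by time $t_j$. If $j$ is not bad, then \eqref{eq:fat} gives $\int_{t_{j+1}}^{t_j}U(F_s)\,\diff s\ge c'\delta$. So on the event in the statement there are at least $N-K$ bad indices, where $K=L/(c'\delta)$.

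The set of positive integers that a tract separates from $0$ is either empty or an interval from some $a\ge1$ to some $b\le\infty$. The case $b=\infty$ occurs when the tract contains $0$. Call the tract \emph{local} if $a$ and $b$ lie in the same $D_i$, and \emph{long} otherwise. Long tracts with $a\in D_i$ arrive at rate at most
\[
    \sum_{a\in D_i}\big(\bar\eta(a)+\bar\eta(2^{i+1}-a)\big)\le2\Psi(2^i)\le C2^{i\gamma}.
\]
Let $\sigma_i$ be the first arrival time of such a tract, and let $Y_i=\#\{j\ge i:t_j\ge\sigma_i\}$. Then
\[
    \P(Y_i>k)=\P(\sigma_i\le t_{i+k})\le C\delta\,2^{-k\gamma},\qquad k\ge0 .
\]
Let $Z_i$ be the indicator of the event that local tracts have covered more than half of $D_i$ by time $t_i$. Each gene of $D_i$ is covered by local tracts at rate at most $\Psi(2^i)$, so Markov's inequality gives $\P(Z_i=1)\le C\delta$.

If $j$ is bad, then either $Z_j=1$, or $\sigma_i\le t_j$ for some $i\le j$. Hence the number of bad indices is at most $\sum_{i<N}(Y_i+Z_i)$. These $2N$ variables depend on disjoint families of tracts, so they are independent. Because $\gamma>1/2$, we have $\E[2^{(Y_i+Z_i)/2}]\le1+C\delta$. The probability in the statement is therefore at most
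\[
    2^{(K-N)/2}(1+C\delta)^N=O(n^{-1/2+2C\delta}),
\]
where $C$ does not depend on $\delta$. Since $\alpha<1/2$, it suffices to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)}]
Given $(F_s)_{s\le t}$, the gene $x$ is uniform in $F_t$. So $(F_t)$ is a Markov chain that jumps from $A$ to $A'$ at rate $k(A,A')|A'|/|A|$, with total jump rate $\varphi(A)$. By \eqref{eq:U}, the total jump rate of the spine is $\varphi(A)+(U(A)-1)/2$. Along a path, the product of the ratios of the jump rates telescopes. Thus the law of $(A_s)_{s\le t}$ has density
\[
    \frac n{U_n}\,\frac{U(F_t)}{|F_t|}\,\exp\Big(-\int_0^t\frac{U(F_s)-1}2\,\diff s\Big)
\]
with respect to the law of $(F_s)_{s\le t}$. By \eqref{eq:card}, this density is at most $n/U_n=O(n^\alpha)$.

Lemma~\ref{lem:tagged} now gives $\P(\int_0^tU(A_s)\,\diff s\le L)\to0$ for all $t$ and $L$. Hence $\P(\zeta>t)\to0$ for every $t>0$. The clock always rings at rate at least $1/5$, so $\E[\zeta]\le t+5\,\P(\zeta>t)$. Therefore $\E[\zeta]\to0$, and Theorem~\ref{thm:lln} shows that $M_n/U_n\to1$ in probability.
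\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:lambda}}\label{A:lambda}

In this appendix constants depend only on $\Lambda$. On $[1,\infty)$, the function $\psi$ is convex and strictly increasing, with $\psi(1)=0$. Thus $U$ is well defined, and $\psi(q)/q$ is strictly increasing. Identity \eqref{eq:T} is unchanged, and the drift of $M(A)$ due to mergers is $-\psi(M(A))$. Hence $\cL m=\E[\psi(M)]\ge\psi(m)$. Lemma~\ref{lem:max}, applied to $m/U$, gives $m\le U$.

For the harmonic mean we use the concave increasing function
\[
    g(q)=\int\frac{qx-1+e^{-qx}}{qx^2}\,\Lambda(\diff x)=\int\!\!\int_0^1\frac{1-e^{-qxs}}{x}\,\diff s\,\Lambda(\diff x).
\]
For $q\ge1$ we have $0\le e^{-qx}-(1-x)^q\le qx^2/2$. Using also the assumption on $\Lambda$ near $0$, we get for all $q\ge1$
\begin{equation}\label{eq:g}
    g(q)-C\le\frac{\psi(q)}q\le g(q),\qquad g(2q)-g(q)\ge C^{-1}q\,\Lambda([0,1/q])\ge c'.
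\end{equation}

\begin{lemma}\label{lem:lambda}
On nonempty sets, $\cL h/h\le g(h)+C$.
\end{lemma}

\begin{proof}
Fix $A$, and omit it from the notation. As before, \eqref{eq:CS} gives $\cL h/h^2\le\E[T/M^2]$. Upward jumps of $M$ have size one. So at stationarity, jumps from $j$ to $j+1$ have the same mean rate as mergers that bring $M$ from above $j$ to $j$ or below. Thus $\E[T/M^2]$ is the mean rate of mergers, where a merger from $b$ to $b'=b-D$ blocks is counted with weight $\sum_{j=b'}^{b-1}j^{-2}$. In this sum we have $j^{-2}-b^{-2}\le2D/(bj^2)$ and $j^{-2}\le2/(j(j+1))$. The weight is therefore at most
\[
    \frac D{b^2}+\frac{4D^2}{b^2b'} .
\]
Summed against the merger rates, the first term gives $\psi(b)/b^2\le g(b)/b$.

For the second term, let $Y$ be binomial with parameters $b\ge2$ and $x$. When $Y\ge2$ blocks merge, we have $D^2\le Y(Y-1)$ and $b'=b-Y+1$. If $Y'$ is binomial with parameters $b-2$ and $1-x$, then
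\[
    \E\Big[\frac{Y(Y-1)}{b-Y+1}\Big]=b(b-1)x^2\,\E\Big[\frac1{1+Y'}\Big]\le\frac{bx^2}{1-x}.
\]
Integrating against $x^{-2}\Lambda(\diff x)$, we see that the second term gives at most $\frac4b\int(1-x)^{-1}\Lambda(\diff x)$. This bound also covers an atom at $0$, which contributes $2\Lambda(\{0\})/b$. Therefore
\[
    \frac{\cL h}h\le h\,\E\Big[\frac{g(M)+C}M\Big]\le g(h)+C .
\]
The last step is Jensen's inequality under the probability measure with density $h/M$, for which $M$ has mean $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
We have already shown that $m\le U$. At a set that maximizes $U/h$, Lemmas~\ref{lem:max} and~\ref{lem:lambda} and the first part of \eqref{eq:g} give $g(U)\le g(h)+C$. By the second part of \eqref{eq:g}, it follows that $U\le C_\Lambda h$ at this set, and hence at every set.
\end{proof}

\end{document}
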